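\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}

\newcommand\ten{\otimes}
\newcommand\by{\times}
\newcommand\bt{\bullet}
\newcommand\fX{\mathfrak{X}}
\newcommand\fY{\mathfrak{Y}}
\newcommand\fZ{\mathfrak{Z}}
\newcommand\bL{\mathbb{L}}
\newcommand\oC{\mathbf{C}}
\newcommand\cM{\mathcal{M}}
\newcommand\sO{\mathscr{O}}
\newcommand\sB{\mathscr{B}}
\newcommand\sF{\mathscr{F}}
\newcommand\sI{\mathscr{I}}
\newcommand\sM{\mathscr{M}}
\newcommand\sN{\mathscr{N}}
\newcommand\sQ{\mathscr{Q}}
\newcommand\rH{\mathrm{H}}
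\newcommand\Ext{\mathrm{Ext}}
\newcommand\Map{\mathrm{Map}}
\newcommand\RHom{\mathbf{R}\mathrm{Hom}}
\newcommand\Der{\mathrm{Der}}
\newcommand\Def{\mathrm{Def}}
\newcommand\Symm{\mathrm{Symm}}
\newcommand\Spec{\mathrm{Spec}\,}
\newcommand\id{\mathrm{id}}

\begin{document}

\begin{abstract}
We extend derived deformation theory from Artin stacks to stacks which only have
a faithfully flat presentation. For a stack with affine diagonal and a Noetherian
flat atlas, or more generally a locally finite one, we construct an ind-smooth
atlas which lifts along all square-zero extensions of the base. It follows that
deformations of the stack are governed by its cotangent complex, and by the
derived deformation complex of a single simplicial affine scheme. We also give a
criterion for the cotangent complex to govern deformations of a higher derived
stack.
\end{abstract}

\title{Derived deformations of fpqc stacks}
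\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Our aim is to describe the deformations of a stack $\fX$ which has no smooth
presentation. Typical examples are Tannakian gerbes, classifying stacks of flat
affine group schemes, and other stacks attached to flat Hopf algebroids.

For Artin stacks the answer is known. Building on Olsson \cite{olsson} and Aoki
\cite{aoki}, Pridham \cite{pri1} attached a derived deformation complex (DDC) to
a smooth affine hypercovering of $\fX$. He showed that it has cohomology
$\Ext^*(\bL_{\fX},\sO_{\fX})$ and that it recovers the $2$-groupoid of
deformations. In \cite{pri2} \S 8, he proved that the cotangent complex governs
deformations of derived Artin $n$-stacks. Recent accounts in terms of formal
moduli problems treat scalloped Artin stacks \cite{kurama}, and prestacks
locally almost of finite type which are assumed to have deformation theory
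\cite{sotto}. By theorems of Artin \cite{artin} and To\"en \cite{toen}, a flat
atlas of finite presentation can always be exchanged for a smooth one. Those
theorems say nothing about an arbitrary flat atlas, and there is no evident
reason for such an atlas to deform together with the stack.

After fixing terminology in \S\ref{geomsn}, we introduce in \S\ref{mildsn} a
class of higher derived stacks, which we call mild. The essential requirement is
an atlas $U\to\fX$ for which $\bL_{U/\fX}$ has projective dimension at most $1$.
Theorem \ref{deform} shows that the cotangent complex governs deformations of
mild stacks. For smooth atlases, this is the theorem of \cite{pri2} (for
quasi-compact stacks over an affine base), and our argument follows the pattern
of Lurie's treatment of Deligne--Mumford stacks in \cite{sag} \S\S 16.3, 19.4.

The main new ingredient is in \S\ref{atlassn}, where we prove an fpqc analogue of
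Artin's theorem. Suppose that $\fX$ has affine diagonal and a flat affine atlas
$p:V\to\fX$, with $p_*\sO_V$ a union of subsheaves of finite type. This last
condition is automatic if $V$ is Noetherian, if $\fX$ has the resolution
property, or if the diagonal is a closed immersion. Theorem \ref{atlas} then
embeds $V$ as a closed subscheme of a mild, ind-smooth atlas. The closest earlier
constructions known to us are those of Gross \cite{gross} and Tonini
\cite{tonini}, which use frame bundles and so depend on the resolution property.
We use no vector bundles. Instead, we combine Deligne's device for splitting an
extension (\cite{deligne} \S 7) with a Nakayama argument of the kind used for
good moduli spaces in \cite{alper}.

In \S\ref{mainsn}, we determine exactly which flat atlases have \v Cech nerves
satisfying the hypotheses of \cite{pri1} Theorem 3.13. We then deduce our main
result, Theorem \ref{main}: for all the stacks just described, in any
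characteristic, derived deformations form a formal moduli problem with cohomology
$\Ext^{*+1}(\bL_{\fX},\sO_{\fX})$, and the deformation $2$-groupoid comes from a
DDC. For a stack with affine diagonal and no finiteness at all, we obtain only a
partial result, which is explained in \S\ref{arbsn}.

\tableofcontents

\section{Geometric stacks}\label{geomsn}

The material in this section is standard. Rings are simplicial commutative
rings, regarded as an $\infty$-category, and a ring is \emph{classical} if it is
discrete. Limits and tensor products are derived, except in \S\ref{atlassn}.
Complexes are graded homologically, with $\Ext^i=\pi_{-i}\RHom$. As in
\cite{hag2}, rings lie in a fixed universe and stacks take values in a larger one.

\subsection{Thickenings and mild complexes}

\begin{definition}
A map $R'\to R$ is a \emph{thickening} by a connective $R$-module $M$ if it is
the projection from
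$$
R'=R\by_{d,\,R\oplus M[1],\,0}R
$$
for some derivation $d$.
\end{definition}

Classical square-zero extensions are thickenings, as are $R\oplus M\to R$ and
$0:R\to R\oplus M[1]$. If $R'\to R$ is a thickening, then so is
$B'\to B'\ten_{R'}R$ for any $R'$-algebra $B'$, and so is $R'\by_RS\to S$ for any
map $S\to R$. The map $\pi_0R'\to\pi_0R$ is surjective with nilpotent kernel.
Hence a connective $R'$-module is zero, flat or faithfully flat if and only if
its base change to $R$ is so.

\begin{lemma}\label{affpatch}
Let $R=R_1\by_{R_0}R_2$, with $R_1\to R_0$ a thickening. Then base change gives
an equivalence
$\mathrm{Alg}_R\to\mathrm{Alg}_{R_1}\by_{\mathrm{Alg}_{R_0}}\mathrm{Alg}_{R_2}$,
with inverse $(B_1,B_0,B_2)\mapsto B_1\by_{B_0}B_2$.
\end{lemma}
\begin{proof}
These functors are adjoint, and the unit and co-unit may be computed on
underlying modules. The corresponding statement for connective modules holds
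whenever $\pi_0R_1\to\pi_0R_0$ is surjective, by \cite{sag} Theorem 16.2.0.2.
\end{proof}

\begin{definition}
A complex $N$ over a ring $B$ is \emph{mild} if it is bounded below and
$\Ext^2_B(N,M)=0$ for all connective $M$.
\end{definition}

Shifting $M$ shows that $\Ext^i_B(N,M)$ then vanishes for all $i\ge 2$. Thus mild
complexes are closed under base change, extensions and fibres. Over a classical
ring, any module of projective dimension at most $1$ is mild.

\begin{lemma}\label{mildlocal}
Let $B\to C$ be a thickening or a faithfully flat map, and let $N$ be a bounded
below complex over $B$. If $N\ten_BC$ is mild, then so is $N$.
\end{lemma}
\begin{proof}
For a thickening by $M$, any connective $B$-module $Q$ is an extension of
$C\ten_BQ$ by $M\ten_BQ$. Both are connective $C$-modules, so $\Ext^2_B(N,Q)=0$.

In the faithfully flat case, choose $K\to N$ with $K$ built from free cells in
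finitely many degrees $\le 0$, and with cofibre $P[1]$ for $P$ connective. Then
$\Ext^2(N,Q)\cong\Ext^1(P,Q)$ for connective $Q$. So $N$ is mild if and only if
$P$ is projective, that is, flat with $\pi_0P$ projective over $\pi_0B$. The same
holds over $C$, and projectivity descends along faithfully flat maps
(Raynaud--Gruson; see \cite{stacks} Tag 05A9).
\end{proof}

\subsection{Covers}

Fix a class $\oC$ of faithfully flat morphisms of affine derived schemes,
containing the \'etale surjections and closed under composition and base change.
We require that $f$ lie in $\oC$ in each of the following situations:
\begin{enumerate}
\item[(C1)] the base change of $f$ along some member of $\oC$ lies in $\oC$;
\item[(C2)] $f\circ g\in\oC$ for some $g\in\oC$;
\item[(C3)] the base change of $f$ along some thickening lies in $\oC$.
\end{enumerate}
A \emph{stack} is a hypersheaf for the topology generated by $\oC$ and by finite
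disjoint unions.

\begin{examples}\label{classes}
The main example is the class of all faithfully flat maps, which gives
\emph{fpqc stacks}. Smooth surjections form a second example. A third consists of
the faithfully flat maps with mild cotangent complex; the axioms then follow from
Lemma \ref{mildlocal} and the transitivity triangle.
\end{examples}

\begin{definition}
A stack is \emph{$0$-geometric} if it is affine. A morphism $\fY\to\fX$ is
\emph{$n$-representable} if $\fY\by_{\fX}T$ is $n$-geometric for all affine
$T\to\fX$. It is an \emph{$n$-cover} if in addition each $\fY\by_{\fX}T$ has an
atlas $U$ with $U\to T$ in $\oC$ (for $n=0$, take $U=\fY\by_{\fX}T$). For $n>0$,
a stack $\fX$ is \emph{$n$-geometric} if there is an $(n-1)$-cover $U\to\fX$ with
$U$ affine. Any such map is called an \emph{atlas}.
\end{definition}

Thus our geometric stacks are all quasi-compact, and the $1$-geometric ones have
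affine diagonal. We will use the following formal properties (\cite{hag2}
\S\S 1.3.3--1.3.4, \cite{pri2} \S 1.2).
\begin{itemize}
\item The $n$-representable morphisms and the $n$-covers are stable under
composition and base change, and are local on the target. Covers are effective
epimorphisms.
\item Every morphism from an affine to an $n$-geometric stack is
$(n-1)$-representable.
\item If $\fY\to T$ is a cover with $T$ affine, then $U\to T$ lies in $\oC$ for
every atlas $U$ of $\fY$.
\item If $U_{\bt}$ is a groupoid object with $U_0$ affine and $U_1\to U_0$ an
$(n-1)$-cover, then $|U_{\bt}|$ is $n$-geometric, with atlas $U_0$.
\end{itemize}

\begin{lemma}\label{nil}
Let $R'\to R$ be a thickening, and $f:\fY'\to\fX'$ a morphism of $n$-geometric
stacks over $R'$.
\begin{enumerate}
\item If $f$ is $m$-representable and $f\ten R$ is an $m$-cover, then $f$ is an
$m$-cover.
\item If $f\ten R$ is an equivalence, then so is $f$.
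\end{enumerate}
\end{lemma}
\begin{proof}
For (1), we may assume that $\fX'$ is affine, and apply (C3) to an atlas of
$\fY'$.

For $n=0$, (2) holds because the cofibre of the map of rings is a connective
module whose base change to $R$ vanishes. For $n>0$, take an atlas $U'\to\fY'$.
By (1), $U'\to\fX'$ is also an atlas. The two \v Cech nerves are equivalent by
induction, and hence so are their realisations.
\end{proof}

\section{Deformations of mild stacks}\label{mildsn}

\subsection{Patching}

\begin{definition}
A stack $\fX$ is \emph{homogeneous} if
$$
\fX(B_1\by_{B_0}B_2)\to\fX(B_1)\by_{\fX(B_0)}\fX(B_2)
$$
is an equivalence whenever $B_1\to B_0$ is a thickening.

For $x\in\fX(B)$ and a connective $B$-module $M$, let $\Der_x(\fX,M)$ be the
fibre of $\fX(B\oplus M)\to\fX(B)$ over $x$. A \emph{cotangent complex} for $\fX$
is a quasi-coherent complex $\bL_{\fX}$ with each $x^*\bL_{\fX}$ bounded below,
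together with natural equivalences $\Der_x(\fX,M)\simeq\Map_B(x^*\bL_{\fX},M)$.
Relative cotangent complexes are defined as cofibres.
\end{definition}

\begin{definition}
A stack is \emph{$0$-mild} if it is affine. For $n>0$, an $n$-geometric stack
$\fX$ has \emph{mild diagonal} if $S\by_{\fX}T$ is $(n-1)$-mild for all affine
$S,T$ over $\fX$. It is \emph{$n$-mild} if it also has a \emph{mild atlas},
meaning an atlas $U\to\fX$ for which $\bL_{U/\fX}$ is mild.
\end{definition}

The cotangent complex in this definition exists by part (1) of the next
proposition. Note that every $1$-geometric stack has mild diagonal, and that
$n$-mild stacks are $(n+1)$-mild. Write $\cM_n(R)$ for the $\infty$-category of
$n$-mild stacks over $R$.

\begin{proposition}\label{patch}
For all $n\ge 0$, the following hold.
\begin{enumerate}
\item An $n$-geometric stack with mild diagonal is homogeneous, and has a
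cotangent complex.
\item The fibre product of two $n$-mild stacks over an affine is $n$-mild.
\item Let $R'\to R$ be a thickening, and let $\fX'$ be $n$-geometric over $R'$,
with $\fX=\fX'\ten R$ being $n$-mild. Then $\fX'$ is $n$-mild, and every mild
atlas of $\fX$ is the base change of a mild atlas of $\fX'$.
\item If $R=R_1\by_{R_0}R_2$ with $R_1\to R_0$ a thickening, then
$$
\cM_n(R)\to\cM_n(R_1)\by_{\cM_n(R_0)}\cM_n(R_2)
$$
is an equivalence.
\end{enumerate}
\end{proposition}
\begin{proof}
For $n=0$, where the references to diagonals and atlases are to be omitted, the
only non-trivial assertion is Lemma \ref{affpatch}. Take $n>0$, and assume all
four statements for $n-1$.

(1) Fix an atlas $V\to\fX$. Let $B=B_1\by_{B_0}B_2$ with $B_1\to B_0$ a
thickening, and write $T=\Spec B$, $T_i=\Spec B_i$. For affine $T'$ over $T$, set
$T'_i=T'\by_TT_i$. The map
$$
\theta:\fX(T')\to\fX(T'_1)\by_{\fX(T'_0)}\fX(T'_2)
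$$
is a morphism of sheaves in $T'$. The space of paths between two points of
$\fX(T')$ is a fibre of $(T'\by_{\fX}T')(T')\to(T'\by T')(T')$. Both of these
stacks are homogeneous by induction, so $\theta$ is a monomorphism.

It remains to show that $\theta$ is locally surjective, and it is enough to
consider a point $\xi$ of its target over $T$. The stacks $W_i=T_i\by_{\fX}V$
determined by $\xi$ are $(n-1)$-mild, so they come from some
$W\in\cM_{n-1}(B)$. Since $B\to B_2$ is a thickening, Lemma \ref{nil} shows that
$W\to T$ is a cover. Take an atlas $T'\to W$, so $T'\to T$ lies in $\oC$. The
compatible maps $T'_i\to W_i\to V$ patch to give $T'\to V$, because $V$ is
affine. The resulting point of $\fX(T')$ maps to $\xi|_{T'}$. Thus $\fX$ is
homogeneous.

For the cotangent complex, we argue as in \cite{hag2} \S 1.4.1. Homogeneity gives
$\Der_x(\fX,M)\simeq\Omega\Der_x(\fX,M[1])$ for any $x:T=\Spec B\to\fX$. Suppose
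that $x$ lifts to $v:T\to V$, and let $w$ be the corresponding section of the
$(n-1)$-mild stack $W=T\by_{\fX}V$ over $T$. There is then a fibre sequence
$$
\Map(w^*\bL_{W/T},M[1])\to\Map(v^*\bL_V,M[1])\to\Der_x(\fX,M[1]).
$$
Hence $\Der_x(\fX,-)$ is corepresented by the fibre of
$v^*\bL_V\to w^*\bL_{W/T}$. This complex is bounded below, so is determined by
the functor it corepresents, and its formation commutes with base change. By flat
descent, we obtain a quasi-coherent complex $\bL_{\fX}$.

An arbitrary $x\in\fX(B)$ lifts to $V$ over a cover $B\to B^0$, with \v Cech
nerve $B^{\bt}$ say. Descent then gives
$$
\Der_x(\fX,M)\simeq\varprojlim_{\Delta}\Map_B(x^*\bL_{\fX},M\ten_BB^{\bt})
\simeq\Map_B(x^*\bL_{\fX},M).
$$

(2) For $\fY,\fZ$ over an affine $S$, we have
$$
T\by_{\fY\by_S\fZ}T'\simeq(T\by_{\fY}T')\by_{T\by_ST'}(T\by_{\fZ}T'),
$$
so $\fY\by_S\fZ$ has mild diagonal. The fibre product of two mild atlases is a
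mild atlas, its cotangent complex being the sum of the two pullbacks.

(3) For affine $S',T'$ over $\fX'$, the stack $S'\by_{\fX'}T'$ is
$(n-1)$-geometric, and its base change to $R$ is $(n-1)$-mild. By induction,
$\fX'$ has mild diagonal, so (1) applies to it.

Let $U=\Spec B\to\fX$ be a mild atlas. The thickening is given by a map
$d:\bL_{R/R'}\to M[1]$; set $M_B=M\ten_RB$. There is an exact triangle
$$
\bL_{R/R'}\ten_RB\to\bL_{U/\fX'}\to\bL_{U/\fX},
$$
and $\Ext^2(\bL_{U/\fX},M_B)=0$. Thus $d\ten B$ extends to a map
$D:\bL_{U/\fX'}\to M_B[1]$. Set
$$
B'=B\by_{D,\,B\oplus M_B[1],\,0}B,\qquad U'=\Spec B'.
$$
Since $D$ is a derivation over $\fX'$, homogeneity extends $U\to\fX'$ to
$U'\to\fX'$. Since $D$ extends $d$, the induced map $R'\to B'$ is the limit of a
map of diagrams
$$
(R\xrightarrow{d}R\oplus M[1]\xleftarrow{0}R)\longrightarrow
(B\xrightarrow{D}B\oplus M_B[1]\xleftarrow{0}B).
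$$
Both squares here are pushouts: in each case the comparison map lies over $B$,
and is the identity on the fibre $M_B[1]$. Lemma \ref{affpatch} therefore gives
$B'\ten_{R'}R\simeq B$. Now $U'\to\fX'$ is an atlas by Lemma \ref{nil}, and it is
mild by Lemma \ref{mildlocal}.

(4) For stacks $\fY,\fX$ over $R$ with $\fX$ homogeneous, the map
\begin{equation}\label{ff}
\Map_R(\fY,\fX)\to
\Map_R(\fY\ten R_1,\fX)\by_{\Map_R(\fY\ten R_0,\fX)}\Map_R(\fY\ten R_2,\fX)
\end{equation}
is an equivalence. Indeed, both sides send colimits in $\fY$ to limits, and for
affine $\fY$ this is homogeneity. Our functor is thus fully faithful.

Now take a compatible triple $(\fX_1,\fX_0,\fX_2)$. Choose a mild atlas of
$\fX_2$, pull it back to $\fX_0$, and lift the result to $\fX_1$ using (3). By
(2), the three \v Cech nerves are compatible simplicial objects of the categories
$\cM_{n-1}(R_i)$. They therefore come from a simplicial object $U_{\bt}$ of
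$\cM_{n-1}(R)$, and $U_0$ is affine by Lemma \ref{affpatch}.

The groupoid conditions say that certain maps $U_{a+b}\to U_a\by_{U_0}U_b$ are
equivalences. These maps lie in $\cM_{n-1}(R)$ and become equivalences over each
$R_i$, so they are equivalences. Since $R\to R_2$ is a thickening, $U_1\to U_0$
is a cover by Lemma \ref{nil}. Hence $\fX=|U_{\bt}|$ is $n$-geometric. It induces
the given triple, because realisation commutes with base change, and it is
$n$-mild by (3).
\end{proof}

\begin{lemma}\label{allmild}
If all members of $\oC$ have mild cotangent complex, then every $n$-geometric
stack is $n$-mild.
\end{lemma}
\begin{proof}
We prove this by induction, together with the following claim: for any $n$-cover
$W\to T$ of an affine, the pullback of $\bL_{W/T}$ to any affine is mild. Both
are clear for $n=0$.

For an atlas $U$ of an $n$-geometric stack $\fX$, the complex $\bL_{U/\fX}$ is
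the pullback of $\bL_{(U\by_{\fX}U)/U}$ along the diagonal. It is mild by the
claim for $n-1$, so $\fX$ is $n$-mild. If $U$ is an atlas of $W$, then
$\bL_{W/T}|_U$ is the fibre of $\bL_{U/T}\to\bL_{U/W}$, so is mild. Every affine
point of $W$ lifts locally to $U$, so Lemma \ref{mildlocal} gives the claim for
$n$.
\end{proof}

\subsection{Cohomology and obstructions}

\begin{definition}
Given an $n$-geometric stack $\fX$ over $R$ and a map $R'\to R$, let
$\Def_{\fX}(R')$ be the space of $n$-geometric stacks $\fX'$ over $R'$ equipped
with an equivalence $\fX'\ten_{R'}R\simeq\fX$.
\end{definition}

\begin{theorem}\label{deform}
Let $\fX$ be an $n$-mild stack over $R$, and $R'\to R$ a thickening by $M$. There
is a natural class in
$$
\Ext^2(\bL_{\fX/R},M\ten_R\sO_{\fX})
$$
which vanishes if and only if $\Def_{\fX}(R')$ is non-empty. In that case,
$\Def_{\fX}(R')$ is a torsor under $\Map(\bL_{\fX/R},M\ten_R\sO_{\fX}[1])$.
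\end{theorem}
\begin{proof}
All the deformations below are $n$-mild, by Proposition \ref{patch}(3). For a
connective $R$-module $N$, write $D(N)=\Def_{\fX}(R\oplus N)$, pointed by the
trivial deformation. Proposition \ref{patch}(4) gives
$D(N)\simeq\Omega D(N[1])$.

By Lemma \ref{nil}(2), every endomorphism of a deformation is invertible. Thus
$\Omega D(N[1])$ is the space of $R$-morphisms $\fX\ten_R(R\oplus N[1])\to\fX$
extending the identity. Writing the source as a colimit of affines, we obtain
\begin{equation}\label{loops}
\Omega D(N[1])\simeq\Map(\bL_{\fX/R},N\ten_R\sO_{\fX}[1]).
\end{equation}

By Proposition \ref{patch}(4) again, $\Def_{\fX}(R')$ is the space of stacks
$\fY\in\cM_n(R)$ with an equivalence $0^*\fY\simeq d^*\fX$ over $R\oplus M[1]$.
Base change of this equivalence to $R$ identifies $\fY$ with $\fX$. So
$\Def_{\fX}(R')$ is the space of paths from the basepoint to $d^*\fX$ in
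$$
D(M[1])\simeq\Map(\bL_{\fX/R},M\ten_R\sO_{\fX}[2]).
$$
The required class is the component of $d^*\fX$.
\end{proof}

By Lemma \ref{allmild}, this theorem applies to all geometric stacks for the
second and third classes of Examples \ref{classes}.

Now fix a complete local Noetherian ring $\Lambda$ with residue field $k$. As in
\cite{pri1} \S 1, write $\mathcal{C}_{\Lambda}$ (resp. $s\mathcal{C}_{\Lambda}$)
for the category of classical (resp. simplicial) Artinian local
$\Lambda$-algebras with residue field $k$. A surjection in
$s\mathcal{C}_{\Lambda}$ is a small extension if the maximal ideal annihilates
its kernel. Every surjection is a finite composite of small extensions.

By a \emph{formal moduli problem} we mean a functor $F$ on
$s\mathcal{C}_{\Lambda}$ satisfying (A0)--(A2) of \cite{pri1} Definition 1.34.
That is, $F$ preserves weak equivalences, $F(k)$ is contractible, and $F$ sends
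pullbacks along small extensions to homotopy pullbacks. Its cohomology is
characterised by $\rH^{j-m}(F)=\pi_mF(k\oplus k[j])$.

\begin{corollary}\label{fmp}
If $\fX$ is an $n$-mild stack over $k$, then $\Def_{\fX}$ is a formal moduli
problem, with $\rH^i(\Def_{\fX})\cong\Ext^{i+1}(\bL_{\fX/k},\sO_{\fX})$ for all
$i\in\mathbb{Z}$.
\end{corollary}
\begin{proof}
Let $A\to B$ be a small extension with kernel $I$. Embed $I$ in a contractible
simplicial $k$-vector space $K$, and set $\tilde B=(A\oplus K)/I$. Then
$\tilde B\to B$ is a weak equivalence, and $A=\tilde B\by_{k\oplus K/I}k$. Since
$K/I\simeq I[1]$, this shows that $A\to B$ is a thickening.

By Proposition \ref{patch}(3), $\Def_{\fX}(A)$ is therefore the fibre over $\fX$
of the map of spaces underlying $\cM_n(A)\to\cM_n(k)$, for every
$A\in s\mathcal{C}_{\Lambda}$. The pullback condition follows from Proposition
\ref{patch}(4), and the cohomology from Theorem \ref{deform}.
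\end{proof}

\section{Constructing atlases}\label{atlassn}

From now on, $\oC$ is the class of all faithfully flat maps. A \emph{classical
geometric stack} is a $1$-geometric stack $\fX$ with an atlas $p:V=\Spec A\to\fX$
for which $A$ is classical. These are the stacks presented by flat Hopf
algebroids $(A,H)$, where $\Spec H=V\by_{\fX}V$.

In this section, ``sheaf'' means quasi-coherent sheaf, or equivalently
$H$-comodule, and operations on sheaves are underived. A sheaf is flat, of finite
type or countably presented if the underlying $A$-module is so. These properties
descend along faithfully flat maps, so do not depend on the atlas. Global
sections commute with filtered colimits, being given by an equaliser.

\subsection{Locally finite atlases}

\begin{definition}
An atlas $p:V\to\fX$ is \emph{locally finite} if $p_*\sO_V$ is the union of its
subsheaves of finite type.
\end{definition}

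\begin{lemma}\label{lf}
A classical geometric stack $\fX$ has a locally finite atlas in each of the
following cases:
\begin{enumerate}
\item $\fX$ has a Noetherian atlas;
\item every sheaf on $\fX$ is a quotient of a sum of vector bundles;
\item the diagonal of $\fX$ is a closed immersion;
\item $\fX$ is affine over a stack which has a locally finite atlas.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), let $p:V\to\fX$ be a Noetherian atlas and $\sM$ a sheaf. For a finitely
generated submodule $N\subset p^*\sM$, let $\sM_N$ be the preimage of $p_*N$
under $\sM\to p_*p^*\sM$. By adjunction, $p^*\sM_N\subset N$, so $\sM_N$ is of
finite type. Since $p_*$ preserves filtered unions, $\sM=\bigcup_N\sM_N$.

Case (2) is immediate. In case (3), the graph $V\to\fX\by V$ is a closed
immersion, so $p_*\sO_V$ is generated by global sections. In case (4), pull back
the given atlas.
\end{proof}

For instance, $[\Spec B/G]$ has a locally finite atlas whenever $G$ is a flat
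affine group scheme over a Noetherian ring, with no finiteness conditions on $B$
or $G$.

\subsection{The construction}

\begin{definition}
An affine morphism $\fY\to\fX$ is \emph{ind-smooth} if, for all classical
$\Spec B\to\fX$, the pullback of $\fY$ is the spectrum of a filtered colimit of
smooth $B$-algebras.
\end{definition}

The next algebra is the one used in \cite{deligne} \S 7.

\begin{lemma}\label{torsor}
Let $0\to B\xrightarrow{e}F\to N\to 0$ be an exact sequence of modules over a
classical ring $B$, with $N$ flat. Then $C=\Symm_B(F)/(e-1)$ is a filtered
colimit of polynomial $B$-algebras, and $\bL_{C/B}\simeq N\ten_BC$. In
particular, $C$ is faithfully flat. The sequence splits canonically over $C$.
\end{lemma}
\begin{proof}
By Lazard's theorem, $N$ is a filtered colimit of finite free modules $N_i$. The
extension $F\by_NN_i$ splits, so the algebra attached to it is isomorphic to
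$\Symm_B(N_i)$. Now take the colimit. The splitting is the multiplication map
$F\ten_BC\to C$.
\end{proof}

For schemes, results like the following can be found in \cite{ps}.

\begin{lemma}\label{countable}
Every flat sheaf on a classical geometric stack is a filtered colimit of
countably presented flat sheaves.
\end{lemma}
\begin{proof}
Let $\rho:F\to H\ten_AF$ be a flat comodule. Write the underlying module as
$\varinjlim_{i\in I}P_i$, with $I$ a directed set and the $P_i$ finite free. For
each $i$, choose $f(i)\ge i$ and a lift $\rho_i:P_i\to H\ten_AP_{f(i)}$ of
$\rho$.

Consider the co-unit and coassociativity identities for $\rho_i$, and the
compatibility of $\rho_i$ with $\rho_j$ for $i\le j$. Each is an equality between
two maps with source $P_i$, and each holds in the colimit. Each therefore holds
at some stage in $I$, and we choose such a stage.

Call $S\subset I$ closed if it is directed, is stable under $f$, and contains the
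stages chosen for all $i,j\in S$. For such $S$, the maps $\rho_i$ make
$F_S=\varinjlim_{i\in S}P_i$ into a comodule, compatibly with inclusions of
closed subsets and with the map to $F$. Every countable subset of $I$ lies in a
countable closed subset. Hence $F$ is the filtered colimit of the $F_S$ for $S$
countable and closed, and these are flat and countably presented.
\end{proof}

\begin{theorem}\label{atlas}
Let $p:V\to\fX$ be a locally finite atlas of a classical geometric stack. Then
$p$ factors as a closed immersion $V\to U$ followed by an ind-smooth atlas
$U\to\fX$, such that $\bL_{U/\fX}$ is a direct sum of countably presented flat
modules. In particular, $\fX$ is $1$-mild.
\end{theorem}
\begin{proof}
Set $\sB=p_*\sO_V$. By Lemma \ref{countable}, $\sB=\varinjlim_S\sF_S$, with each
$\sF_S$ flat and countably presented. Passing to a cofinal subsystem, we may
assume that $1\in\Gamma(\fX,\sB)$ comes from compatible sections $e_S$ of the
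$\sF_S$. Over $V$, the co-unit $p^*\sB\to\sO_V$ gives a retraction of $e_S$. So
$e_S$ is injective, and its cokernel $\sN_S$ is flat and countably presented.
Define
$$
\fY=\Spec_{\fX}\Big(\bigotimes_S\Symm(\sF_S)/(e_S-1)\Big).
$$
By Lemma \ref{torsor}, $\fY\to\fX$ is ind-smooth and faithfully flat, and
$\bL_{\fY/\fX}$ is the pullback of $\bigoplus_S\sN_S$. On $\fY$, there are
tautological maps $\lambda_S:\sF_S|_{\fY}\to\sO_{\fY}$ with $\lambda_S(e_S)=1$.
The maps $\sF_S\to\sB$ are jointly surjective, so they define a closed immersion
$s:V\to\fY$ over $\fX$. Let $\sI\subset\sO_{\fY}$ be its ideal.

\begin{lemma}\label{key}
Let $\fZ$ be a classical geometric stack which is affine over $\fY$.
\begin{enumerate}
\item The functor $\Gamma(\fZ,-)$ is exact on sheaves.
\item If $\sB|_{\fZ}$ is generated by global sections, then so is every sheaf on
$\fZ$.
\end{enumerate}
\end{lemma}
\begin{proof}[Proof of lemma]
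We suppress pullbacks to $\fZ$ from the notation. The map
$q:W=\fZ\by_{\fX}V\to\fZ$ is an atlas, and $\sM\ten\sB=q_*q^*\sM$ for every sheaf
$\sM$ on $\fZ$. As $W$ is affine, $\sM\mapsto\Gamma(\fZ,\sM\ten\sB)$ is exact.

For (1), take a surjection $\sM\to\sM'$ and $m'\in\Gamma(\fZ,\sM')$. Then
$m'\ten 1$ lifts to
$\Gamma(\fZ,\sM\ten\sB)=\varinjlim_S\Gamma(\fZ,\sM\ten\sF_S)$. So for large $S$,
the section $m'\ten e_S$ lifts to some $\xi\in\Gamma(\fZ,\sM\ten\sF_S)$. Now
$(1\ten\lambda_S)\xi$ is a lift of $m'$.

For (2), note that $q^*\sM$ is a quotient of a free module. Thus $\sM\ten\sB$ is
a quotient of a sum of copies of $\sB$, and is generated by global sections.
Given $m\in\Gamma(W,q^*\sM)$, we can therefore write
$$
m\ten 1=\sum_{i=1}^rf_i\,q^*\xi_i,\qquad
f_i\in\Gamma(W,\sO_W),\quad\xi_i\in\Gamma(\fZ,\sM\ten\sB).
$$
For large $S$, the $\xi_i$ lift to sections $\xi_i'\in\Gamma(\fZ,\sM\ten\sF_S)$
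with $m\ten e_S=\sum f_i\,q^*\xi_i'$. Applying $1\ten\lambda_S$ expresses $m$ as
a linear combination of global sections of $\sM$.
\end{proof}

Let $\Sigma$ be the multiplicative set $1+\Gamma(\fY,\sI)$, and define
$$
U=\Spec_{\fY}(\Sigma^{-1}\sO_{\fY}).
$$
Elements of $\Sigma$ restrict to $1$ on $V$, so $s$ factors through a closed
immersion $V\to U$. The morphism $U\to\fX$ is affine and ind-smooth. It is
surjective because $p$ factors through it, so it is faithfully flat. We must show
that the stack $U$ is an affine scheme.

First, take a sheaf $\sM$ of finite type on $\fY$. By Lemma \ref{key}(1), the map
$\Gamma(\fY,\sM)\to\Gamma(V,s^*\sM)$ is surjective. Lifting generators of
$s^*\sM$ gives a map $\sO_{\fY}^r\to\sM$, whose cokernel $\sQ$ is of finite type
and satisfies $\sQ=\sI\sQ$. Annihilators of finitely generated modules commute
with flat base change, so $\mathrm{Ann}(\sQ)$ is a sheaf of ideals on $\fY$.
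Nakayama's lemma gives
$$
\mathrm{Ann}(\sQ)+\sI=\sO_{\fY}.
$$
By Lemma \ref{key}(1) again, $1=a+j$ for global sections $a$ of
$\mathrm{Ann}(\sQ)$ and $j$ of $\sI$. Then $a\in\Sigma$, so $\sQ|_U=0$, and
$\sM|_U$ is generated by global sections.

Since $p$ is locally finite, it follows that $\sB|_U$ is generated by global
sections. Lemma \ref{key} now shows that $\sO_U$ is a compact projective
generator of the category of sheaves on $U$. Writing $C=\Gamma(U,\sO_U)$, the
symmetric monoidal functor $-\ten_C\sO_U$ is thus an equivalence from $C$-modules
to sheaves on $U$.

Under this equivalence, $\sB|_U$ corresponds to a $C$-algebra $D$. This is
faithfully flat, because $-\ten\sB|_U$ is exact and faithful. The terms of the
\v Cech nerve of $U\by_{\fX}V\to U$ are affine, with co-ordinate rings
$$
\Gamma(U,\sB|_U^{\ten(m+1)})=D^{\ten_C(m+1)}.
$$
So this is also the \v Cech nerve of $\Spec D\to\Spec C$. Taking realisations
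gives $U\simeq\Spec C$.

Finally, $\bL_{U/\fX}\simeq\bigoplus_S\sN_S|_U$. A countably presented flat
module is the colimit of a sequence of finite free modules, so has projective
dimension at most $1$. Hence the atlas $U$ is mild.
\end{proof}

\subsection{Atlases with unique lifts}

A mild atlas lifts to every deformation of $\fX$. To lift morphisms of
deformations as well, we need one more vanishing statement.

\begin{proposition}\label{rigid}
If a classical geometric stack $\fX$ has a locally finite atlas, then it has a
mild ind-smooth atlas $U$ with $\Ext^i(\bL_{U/\fX},\sO_U)=0$ for all $i>0$.
\end{proposition}
\begin{proof}
Let $\Spec C_0\to\fX$ be the atlas of Theorem \ref{atlas}. We define rings
$C_{\alpha}$ for $\alpha\le\omega_1$, taking colimits at limit ordinals. Given
$C_{\alpha}$, choose representatives of all extensions
$$
0\to C_{\alpha}\xrightarrow{e}F\to N\to 0
$$
with $N$ flat and countably presented. Let $C_{\alpha+1}$ be the tensor product
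of the associated algebras $\Symm(F)/(e-1)$. Set $C=C_{\omega_1}$ and
$U=\Spec C$. By Lemma \ref{torsor}, $U$ is an ind-smooth atlas.

Let $N$ be a countably presented flat $C$-module. Writing $N$ as the colimit of a
sequence of finite free modules $P_j$ gives a resolution
$$
0\to\bigoplus_jP_j\to\bigoplus_jP_j\to N\to 0.
$$
A class in $\Ext^1_C(N,C)$ is represented by a map $\bigoplus_jP_j\to C$. This
map and the sequence $(P_j)$ involve only countably many elements of $C$, so are
defined over $C_{\alpha}$ for some $\alpha<\omega_1$. The corresponding extension
splits over $C_{\alpha+1}$. Hence $\Ext^1_C(N,C)=0$.

By transitivity, the complexes
$L_{\alpha}=\bL_{\Spec C_{\alpha}/\fX}\ten_{C_{\alpha}}C$ form a continuous chain
of flat modules, with union $\bL_{U/\fX}$. Both $L_0$ and the quotients
$L_{\alpha+1}/L_{\alpha}$ are direct sums of countably presented flat modules.
Eklof's lemma \cite{eklof} says that if $\Ext^1(-,Q)$ vanishes on the first term
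and on the successive quotients of a continuous chain, then it vanishes on the
union. Taking $Q=C$ gives $\Ext^1(\bL_{U/\fX},C)=0$. Taking $Q=J/M$, for an
embedding of an arbitrary module $M$ in an injective module $J$, gives
$\Ext^2(\bL_{U/\fX},M)=0$. Thus $\bL_{U/\fX}$ has projective dimension at most
$1$.
\end{proof}

\section{Deformations of fpqc stacks and simplicial schemes}\label{mainsn}

\subsection{The DDC of an atlas}

Let $\fX$ be a classical geometric stack over $k$. Take an atlas $U\to\fX$ with
\v Cech nerve $U_{\bt}$, and let $O=\Gamma(U_{\bt},\sO)$ be the associated
cosimplicial $k$-algebra. We recall what we need from \cite{pri1}.

Proposition 5.3 there attaches to $O$ a levelwise smooth pre-DDC $E=E(U)$,
satisfying condition (Q1). By Lemmas 5.7 and 5.8 there, its tangent complex in
simplicial level $n$ is
$$
\mathrm{C}^{\bt}(E_n)\simeq\RHom_O(\bL_{O/k},O^{\Delta^n}).
$$
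This is computed in cosimplicial $O$-modules, with $(O^K)^m=(O^m)^{K_m}$. Then
$E$ is a DDC precisely when it satisfies
\begin{enumerate}
\item[(Q2)] $N_n\rH^i(E)=0$ for all $n,i>0$,
\end{enumerate}
where $N$ is simplicial normalisation. In that case, its cohomology
$\rH^i(\lrcorner E)$ is $\rH^i(E_0)$ for $i>0$, and $\rH_{-i}(N\rH^0(E))$ for
$i\le 0$. Moreover, \cite{pri1} Theorem 3.13 then identifies
$\mathfrak{Def}(E)(A)$, for $A\in\mathcal{C}_{\Lambda}$, with the classifying
space of the simplicial groupoid of flat deformations of $U_{\bt}$ over $A$.

Condition (Q2) is established for smooth presentations in \cite{pri1}
Proposition 5.19. For \v Cech nerves, we can say exactly when it holds.

\begin{proposition}\label{q2}
The pre-DDC $E(U)$ is a DDC if and only if $\Ext^i(\bL_{U/\fX},\sO_U)=0$ for all
$i>0$. In that case,
$\rH^i(\lrcorner E(U))\cong\Ext^i(\bL_{\fX/k},\sO_{\fX})$ for all
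$i\in\mathbb{Z}$.
\end{proposition}
\begin{proof}
Consider the exact triangle of complexes of cosimplicial modules
$$
\bL_{\fX/k}|_{U_{\bt}}\to\bL_{O/k}\to\bL_{U_{\bt}/\fX}.
$$
We have $\bL_{U_m/\fX}\simeq\bigoplus_{v=0}^m\mathrm{pr}_v^*\bL_{U/\fX}$. So the
third term is obtained from $\bL_{U/\fX}$ by applying the left adjoint of
evaluation in level $0$. Writing $T=\RHom(\bL_{U/\fX},\sO_U)$, this gives
$$
\RHom_O(\bL_{U_{\bt}/\fX},O^{\Delta^n})\simeq T^{\Delta^n_0}.
$$
The first term is Cartesian, so
$$
\RHom_O(\bL_{\fX/k}|_{U_{\bt}},O^{\Delta^n})\simeq
\varprojlim_{[m]\in\Delta}\RHom_{U_m}(\bL_{\fX/k}|_{U_m},\sO_{U_m})^{\Delta^n_m}.
$$
As $\Delta^n$ is contractible, the Eilenberg--Zilber theorem and descent identify
this with $\RHom(\bL_{\fX/k},\sO_{\fX})$. We thus have exact triangles
$$
T^{\Delta^n_0}\to\mathrm{C}^{\bt}(E_n)\to\RHom(\bL_{\fX/k},\sO_{\fX}),
$$
natural in $[n]$, with constant third term.

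The normalisation of $[n]\mapsto T^{\Delta^n_0}$ is $T\xrightarrow{\sim}T$, in
degrees $1$ and $0$. Hence $N_1\rH^i(E)\cong\rH^i(T)$, and $N_n\rH^i(E)=0$ for
$n\ge 2$. This proves the first statement.

If (Q2) holds, then $T$ has cohomology only in degree $0$, because $\bL_{U/\fX}$
is connective. The triangle for $n=0$ then gives
$\rH^i(E_0)\cong\Ext^i(\bL_{\fX/k},\sO_{\fX})$ for $i>0$, the vanishing of these
$\Ext$-groups for $i<-1$, and an exact sequence
$$
0\to\Ext^{-1}(\bL_{\fX/k},\sO_{\fX})\to\rH^0(T)\to\rH^0(E_0)
\to\Ext^0(\bL_{\fX/k},\sO_{\fX})\to 0.
$$
The middle map is the differential of the two-term complex $N\rH^0(E)$.
\end{proof}

\begin{remark}
The choice of atlas matters. Condition (Q2) already fails for $\fX=\Spec k$ and
$U=\Spec k[x]/(x^2)$.
\end{remark}

\subsection{Comparing deformation groupoids}

\begin{theorem}\label{main}
Let $\fX$ be a classical geometric fpqc stack over a ring $R$. Assume that $\fX$
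has a Noetherian atlas, or more generally a locally finite one.
\begin{enumerate}
\item For any thickening $R'\to R$ by $M$, there is a class in
$\Ext^2(\bL_{\fX/R},M\ten_R\sO_{\fX})$ which vanishes if and only if $\fX$ deforms
to a $1$-geometric fpqc stack over $R'$. The deformations then form a torsor
under $\Map(\bL_{\fX/R},M\ten_R\sO_{\fX}[1])$.
\item If $R=k$, then $\Def_{\fX}$ is a formal moduli problem on
$s\mathcal{C}_{\Lambda}$, with
$$
\rH^i(\Def_{\fX})\cong\Ext^{i+1}(\bL_{\fX/k},\sO_{\fX}).
$$
\item If $R=k$, then $\fX$ has an ind-smooth atlas $U$ for which $E=E(U)$ is a
DDC, with
$$
\rH^*(\lrcorner E)\cong\Ext^*(\bL_{\fX/k},\sO_{\fX}),\qquad
\mathfrak{Def}(E)(A)\simeq\Def_{\fX}(A),
$$
naturally in $A\in\mathcal{C}_{\Lambda}$. The latter space is the nerve of the
$2$-groupoid of $A$-flat classical geometric stacks deforming $\fX$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem \ref{atlas}, $\fX$ is $1$-mild. Thus (1) follows from Theorem
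\ref{deform}, and (2) from Corollary \ref{fmp}.

For (3), take $U$ as in Proposition \ref{rigid}. By Proposition \ref{q2}, $E$ is
a DDC with the stated cohomology. If $\fX'\in\Def_{\fX}(A)$, then any atlas of
$\fX'$ becomes classical, hence flat, over $k$. It is therefore flat over $A$, so
$\fX'$ is classical and $A$-flat. By \cite{pri1} Theorem 3.13, it remains to
compare $\Def_{\fX}(A)$ with the simplicial groupoid $\mathcal{G}(A)$ of flat
deformations $U'_{\bt}$ of $U_{\bt}$.

By Lemma \ref{nil}, each $U'_{\bt}$ is the nerve of a flat affine groupoid. The
$n$-simplices of morphisms in $\mathcal{G}(A)$ are the maps
$U'_{\bt}\by\Delta^n\to U''_{\bt}$ which reduce over $k$ to the projection. They
form the nerve of the groupoid of functors and natural isomorphisms reducing to
the identity. So $\mathcal{G}(A)$ is a $2$-groupoid, and realisation defines a
map
$$
\mathcal{G}(A)\to\Def_{\fX}(A).
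$$
This is essentially surjective, by Proposition \ref{patch}(3) applied to a
factorisation of $A\to k$ into small extensions.

Set $\fX'=|U'_{\bt}|$ and $\fX''=|U''_{\bt}|$. By descent, natural isomorphisms
between two functors $U'_{\bt}\to U''_{\bt}$ are the same as $2$-isomorphisms
between the induced morphisms $\fX'\to\fX''$. We therefore need only show that
every morphism of deformations $f:\fX'\to\fX''$ comes from a functor reducing to
the identity. Taking \v Cech nerves, it suffices to extend the diagonal section
of $U\by_{\fX}U\to U$ to a section of the affine morphism
$$
U'_0\by_{f,\,\fX''}U''_0\to U'_0.
$$
For each small extension, with kernel $I$, the obstruction to extending the
section lies in $\Ext^1(\bL_{U/\fX},\sO_U)\ten_kI$ (\cite{illusie} III.2.2). This
group is zero by our choice of $U$.
\end{proof}

\subsection{Arbitrary stacks with affine diagonal}\label{arbsn}

One would like to have Theorem \ref{main} for every classical geometric stack.
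We have neither proved nor disproved this. The following part holds without any
finiteness.

\begin{proposition}
Let $\fX$ be any $1$-geometric fpqc stack over $R$, and $R'\to R$ a thickening by
$M$. Then $\fX$ has a cotangent complex. If $\Def_{\fX}(R')$ is non-empty, it is
a union of components of a torsor under $\Map(\bL_{\fX/R},M\ten_R\sO_{\fX}[1])$.
\end{proposition}
\begin{proof}
Proposition \ref{patch}(1) applies to all $1$-geometric stacks, so the patching
functor is fully faithful on them, by \eqref{ff}. The proof of Theorem
\ref{deform} now exhibits $\Def_{\fX}(R')$ as a union of components of a path
space in $D(M[1])$. That path space is a torsor under $\Omega D(M[1])$, and the
proof of \eqref{loops} did not use a mild atlas.
\end{proof}

In general, then, automorphisms of deformations are described by $\Ext^0$ and
$\Ext^{-1}$, and $\Ext^1$ distinguishes their isomorphism classes. What remains
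open is the existence of enough deformations. Local finiteness was used only
once, to show that $\sB|_U$ is generated by global sections, but it is not
automatic.

\begin{example}
Let $A$ be a valuation ring whose maximal ideal satisfies
$\mathfrak{m}=\mathfrak{m}^2\ne 0$. Since
$\mathfrak{m}\ten_A\mathfrak{m}\cong\mathfrak{m}$, the subring
$$
H=A\oplus\mathfrak{m}g\subset A[g]/(g^2-1)
$$
is a flat Hopf subalgebra, where $g$ is group-like. Let $G=\Spec H$.

Every $H$-comodule decomposes as $M=M_0\oplus M_1$, with $M_0$ the invariants and
$M_1=\mathfrak{m}M_1$. By Nakayama's lemma, $M_1=0$ when $M$ is of finite type.
If $p:V\to BG$ were a locally finite atlas, $p_*\sO_V$ would thus be a trivial
comodule. The non-zero comodule $N=\mathfrak{m}g$ would then satisfy
$\Gamma(V,p^*N)=(N\ten p_*\sO_V)_0=0$, contradicting faithful flatness of $p$. So
$BG$ has no locally finite atlas.
\end{example}

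\end{document}
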